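\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the thin-film limit]{Navier--Stokes equations in a curved thin domain: a short proof of the thin-film limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

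\subjclass[2020]{Primary: 35B25, 35Q30, 76D05; Secondary: 35R01, 76A20}
\keywords{Navier--Stokes equations, curved thin domain, slip boundary conditions, thin-film limit, solenoidal extension}

\begin{abstract}
  Miura proved that the Navier--Stokes equations with slip boundary conditions in a thin domain around a closed surface have global strong solutions whose averages converge, as the thickness tends to zero, to the solution of the damped and weighted Navier--Stokes equations on the surface.
  We give a short, self-contained proof of this theorem under the same assumptions, including the global existence.
  The convergence follows from an explicit extension of surface vector fields which is exactly solenoidal, tangent to the boundary, and free of shear at leading order.
  The global existence follows from a bound on tangential derivatives, which we obtain without estimating the pressure.
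  The proof also doubles the exponent of the thickness in the error estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings}
Let $\Gamma\subset\mathbb{R}^3$ be a closed, connected, oriented surface of class $C^5$ with unit outward normal $n$, and let $g_0,g_1\in C^4(\Gamma)$ satisfy $g:=g_1-g_0>0$.
For small $\eps>0$ put
\begin{align*}
  \Om &:= \{y+rn(y) \mid y\in\Gamma,\ \eps g_0(y)<r<\eps g_1(y)\}, \\
  \Gamma_\eps^i &:= \{y+\eps g_i(y)n(y) \mid y\in\Gamma\}, \quad i=0,1.
\end{align*}
The boundary $\Gamma_\eps=\Gamma_\eps^0\cup\Gamma_\eps^1$ of $\Om$ has unit outward normal $n_\eps$.
Given a viscosity $\nu>0$ and friction constants $\gamma_\eps^0,\gamma_\eps^1\geq0$, we study the system
\begin{equation} \label{E:NS}
  \left\{
  \begin{aligned}
    &\partial_tu^\eps+(u^\eps\cdot\nabla)u^\eps-\nu\Delta u^\eps+\nabla p^\eps = f^\eps, \quad \dv u^\eps = 0 &&\text{in } \Om\times(0,\infty), \\
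    &u^\eps\cdot n_\eps = 0, \quad 2\nu[D(u^\eps)n_\eps]_{\mathrm{tan}}+\gamma_\eps^iu^\eps = 0 &&\text{on } \Gamma_\eps^i\times(0,\infty), \\
    &u^\eps|_{t=0} = u_0^\eps &&\text{in } \Om,
  \end{aligned}
  \right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$.
The question is how the average
\begin{equation*}
  Mu^\eps(y) := \frac{1}{\eps g(y)}\int_{\eps g_0(y)}^{\eps g_1(y)}u^\eps(y+rn(y))\,dr
\end{equation*}
and its tangential part $M_\tau u^\eps:=PMu^\eps$, $P:=I_3-n\otimes n$, behave as $\eps\to0$.

\subsection{Outline of main results}
Miura \cite[Theorems 2.6 and 2.7]{Miu3} showed that, for a class of large data, \eqref{E:NS} has a global strong solution, $Mu^\eps\cdot n$ tends to zero, and $M_\tau u^\eps$ tends to the weak solution of
\begin{equation} \label{E:Lim}
  \left\{
  \begin{aligned}
    &g\bigl(\partial_tv+\overline{\nabla}_vv\bigr)-2\nu\Bigl\{P\dG[gD_\Gamma(v)]-\frac{1}{g}(v\cdot\nG g)\nG g\Bigr\} \\
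    &\qquad\qquad +(\gamma^0+\gamma^1)v+g\nG q = gf \quad\text{on } \Gamma\times(0,\infty), \\
    &\dG(gv) = 0 \quad\text{on } \Gamma\times(0,\infty), \qquad v|_{t=0} = v_0.
  \end{aligned}
  \right.
\end{equation}
Here $\overline{\nabla}$ is the covariant derivative, $D_\Gamma(v)$ is the surface strain rate tensor, and $\gamma^i=\lim_{\eps\to0}\gamma_\eps^i/\eps$.
His proof completes a series of three papers.
It rests on the uniform $H^2$-theory of the Stokes operator in \cite{Miu1} and on the global existence theorem of \cite{Miu2}.

We prove the same statements (Theorems \ref{T:Weak} and \ref{T:Strong}) without using any result of \cite{Miu1,Miu2,Miu3}.
The results we quote are listed in Section \ref{SS:Facts}.
They are classical, and none of them asserts any uniformity in $\eps$.

\subsection{Main ideas and outline of the proofs}
As in \cite{Miu3}, we show that a solenoidal field close to $M_\tau u^\eps$ solves \eqref{E:Lim} with a slightly perturbed force, and then argue in two dimensions.
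Three changes make the argument short.

First, we turn a test function $\eta$ on $\Gamma$ into a test function $L_\eps\eta$ on $\Om$ by the explicit formula \eqref{E:L}.
If $\dG(g\eta)=0$, then $L_\eps\eta$ is solenoidal and tangent to $\Gamma_\eps$, so no Helmholtz projection in $\Om$ is needed.
Moreover, the tangential-normal components of $D(L_\eps\eta)$ are $O(\eps)$.
In \cite{Miu3} these components of the strain of the test function are of order one, and the resulting term is controlled by the $H^2$-norm of $u^\eps$.
Here that term is absent.

Second, we take as the surface unknown the image of $u^\eps$ under the adjoint of $L_\eps$.
The time derivatives in the two weak formulations then coincide, so no uniform estimate of $\partial_tu^\eps$ is needed.

Third, for the data in question the global existence needs only the \emph{tangential} derivatives of $\nabla u^\eps$, and no cancellation in the convection term.
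We bound these derivatives by difference quotients along flows that preserve $\Om$.
Vector fields are transported by the Piola transform, so they stay solenoidal and the pressure does not appear.

\subsection{Literature overview}
The theory in flat thin domains goes back to Raugel and Sell \cite{RS} and to Temam and Ziane \cite{TZ96}, who also treated spherical shells \cite{TZ97}.
Slip conditions on nonflat top and bottom boundaries were studied by Iftimie, Raugel, and Sell \cite{IRS}.
For a general closed surface, we know of no proof of the thin-film limit of \eqref{E:NS} other than that of \cite{Miu1,Miu2,Miu3}.

The closest precursor of $L_\eps$ is due to Miura \cite{MiuS}.
He treats Leray--Hopf solutions in a spherical shell by means of the extension $|x|v(x/|x|)$ and the weighted average adjoint to it, and he points out that finding a suitable extension is a main obstacle for general surfaces.
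On the spherical shell, $L_\eps$ is a constant multiple of his extension.
The tangential profile of $L_\eps$ is the Kirchhoff--Love ansatz of shell theory \cite{Ci}.
Wang and Braunstein \cite{WB} combine this profile with a normal corrector and a right inverse of the divergence to prove Mosco convergence of the viscous forms for torus-type surfaces of revolution.
Formula \eqref{E:L} satisfies both constraints exactly, for every $\Gamma$, $g_0$, and $g_1$.

The remaining tools also have earlier sources.
Uniform Korn inequalities in thin shells and their relation to Killing fields are due to Lewicka and M\"uller \cite{LM}; see \cite{Miu1} for the present setting and for the cancellation between the two boundary components.
Anisotropic Lebesgue norms were used in thin domains by Iftimie and Raugel \cite{IR}, and related product estimates appear in \cite{Miu2}.
Difference quotients are Nirenberg's method \cite{Ni}.
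The Piola transform is applied to slip conditions in \cite{ANS}, and solenoidal difference quotients are used to avoid the pressure in interior estimates in \cite{KR}.

\subsection{Organization of this paper}
Section \ref{S:Main} states the theorems and Section \ref{S:Pre} sets up coordinates.
Section \ref{S:Ext} constructs $L_\eps$ and compares the bulk and surface forms.
The global solution is obtained in Section \ref{S:Glob}, and the limit is taken in Section \ref{S:Lim}.

\section{Main results} \label{S:Main}
We use the conventions $(\nabla u)_{ij}=\partial_iu_j$ and $(\nG v)_{ij}=\underline{D}_iv_j$, where $\underline{D}_i$ are the components of the tangential gradient.
Then $D_\Gamma(v)$ is the symmetric part of $P(\nG v)P$.
We write $L^2(\Gamma,T\Gamma)$ and $H^1(\Gamma,T\Gamma)$ for spaces of tangential fields, and $H^{-1}(\Gamma,T\Gamma)$ for the dual of the latter.
The pairing $[\cdot,\cdot]$ between them extends the $L^2(\Gamma)$-inner product.

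Let $\cR$ be the space of fields $\varrho(x)=a\times x+b$, $a,b\in\mathbb{R}^3$, that are tangent to $\Gamma$, and set
\begin{gather*}
  \cR_i := \{\varrho\in\cR \mid \varrho\cdot\nG g_i=0 \text{ on } \Gamma\}, \quad
  \cR_g := \{\varrho\in\cR \mid \varrho\cdot\nG g=0 \text{ on } \Gamma\}, \\
  \mathcal{K}_g := \{v\in H^1(\Gamma,T\Gamma) \mid D_\Gamma(v)=0,\ v\cdot\nG g=0\}.
\end{gather*}
The following alternative is that of \cite[Assumption 2.2]{Miu3}.

\begin{assumption} \label{A:Main}
  One of the following holds.
  \begin{itemize}
    \item[(A1)] For some $i\in\{0,1\}$ and $c>0$ we have $\gamma_\eps^i\geq c\eps$ for all $\eps$.
    \item[(A2)] $\mathcal{K}_g=\{0\}$.
    \item[(A3)] $\cR_g=\cR_0\cap\cR_1$, $\cR_g|_\Gamma=\mathcal{K}_g$, and $\gamma_\eps^0=\gamma_\eps^1=0$ for all $\eps$.
  \end{itemize}
\end{assumption}

Let $L_\sigma^2(\Om)$ be the orthogonal complement of $\nabla H^1(\Om)$ in $L^2(\Om)^3$, that is, the space of solenoidal fields tangent to $\Gamma_\eps$.
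Put $\cH_\eps:=L_\sigma^2(\Om)$ in cases (A1) and (A2), and $\cH_\eps:=L_\sigma^2(\Om)\cap\cR_g^\perp$ in case (A3).
Let $\mathbb{P}_\eps$ be the orthogonal projection onto $\cH_\eps$, and
\begin{equation*}
  \cV_\eps := \cH_\eps\cap H^1(\Om)^3, \quad \cW_\eps := L_\sigma^2(\Om)\cap H^1(\Om)^3.
\end{equation*}
We divide all bulk integrals by $\eps$:
\begin{gather*}
  (u,\varphi)_\eps := \frac{1}{\eps}\int_{\Om}u\cdot\varphi\,dx, \quad \|u\|^2 := (u,u)_\eps, \quad \|u\|_1^2 := \|u\|^2+\|\nabla u\|^2, \\
  a_\eps(u,\varphi) := 2\nu\bigl(D(u),D(\varphi)\bigr)_\eps+\sum_{i=0,1}\frac{\gamma_\eps^i}{\eps}\int_{\Gamma_\eps^i}u\cdot\varphi.
\end{gather*}
The Stokes operator $A_\eps$ is the operator on $\cH_\eps$ associated with the form $a_\eps$ on $\cV_\eps$ and the inner product $(\cdot,\cdot)_\eps$.

On the surface we set $(v,\eta)_g:=\int_\Gamma gv\cdot\eta$ and
\begin{equation*}
  \cH_g := \{v\in L^2(\Gamma,T\Gamma) \mid \dG(gv)=0\}, \quad \cV_g := \cH_g\cap H^1(\Gamma,T\Gamma).
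\end{equation*}
With $Q:=n\otimes n$, we define for tangential fields
\begin{align*}
  E(v) &:= D_\Gamma(v)+\frac{v\cdot\nG g}{g}\,Q, \\
  a_g(v,\eta) &:= 2\nu\int_\Gamma gE(v):E(\eta)+(\gamma^0+\gamma^1)\int_\Gamma v\cdot\eta, \\
  b_g(v,w,\eta) &:= -\int_\Gamma g\,(v\otimes w):\nG\eta.
\end{align*}
Since $gE(v):E(\eta)=gD_\Gamma(v):D_\Gamma(\eta)+g^{-1}(v\cdot\nG g)(\eta\cdot\nG g)$, these are the forms obtained from \eqref{E:Lim} by integration by parts.

\begin{definition} \label{D:Weak}
  A weak solution to \eqref{E:Lim} on $[0,T)$ is a field $v$ in $L^\infty(0,T;\cH_g)\cap L^2(0,T;\cV_g)$ with $\partial_tv\in L^1(0,T;H^{-1}(\Gamma,T\Gamma))$ and $v(0)=v_0$ such that, for a.a.\ $t$,
  \begin{equation} \label{E:WF}
    [\partial_tv,g\eta]+a_g(v,\eta)+b_g(v,v,\eta) = [f,g\eta] \quad\text{for all } \eta\in\cV_g.
  \end{equation}
  A function $q$ is an associated pressure if \eqref{E:WF} holds for all $\eta\in H^1(\Gamma,T\Gamma)$ once $-\int_\Gamma q\dG(g\eta)$ is added to its left-hand side.
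  A weak solution on $[0,\infty)$ is one on every $[0,T)$.
\end{definition}

\begin{theorem} \label{T:Weak}
  Let Assumption \ref{A:Main} hold.
  For all small $\eps$ let $u_0^\eps\in\cV_\eps$ and $f^\eps\in L^\infty(0,\infty;L^2(\Om)^3)$, with $f^\eps(t)\in\cR_g^\perp$ for a.a.\ $t$ in case (A3).
  Assume that
  \begin{itemize}
    \item[(a)] $\|u_0^\eps\|_{H^1(\Om)}^2+\|\mathbb{P}_\eps f^\eps\|_{L^\infty(0,\infty;L^2(\Om))}^2\leq c\eps^{-1+\alpha}$ for some $c>0$, $\alpha\in(0,1]$;
    \item[(b)] $M_\tau u_0^\eps\to v_0$ weakly in $L^2(\Gamma,T\Gamma)$, and $M_\tau\mathbb{P}_\eps f^\eps\to f$ weakly-$\star$ in $L^\infty(0,\infty;H^{-1}(\Gamma,T\Gamma))$;
    \item[(c)] $\gamma_\eps^i/\eps\to\gamma^i\in[0,\infty)$ for $i=0,1$.
  \end{itemize}
  Then for all sufficiently small $\eps$ the system \eqref{E:NS} has a global strong solution
  \begin{equation} \label{E:Class}
    u^\eps \in C([0,\infty);\cV_\eps)\cap L_{loc}^2([0,\infty);D(A_\eps))\cap H_{loc}^1([0,\infty);\cH_\eps),
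  \end{equation}
  and $\sup_{t\geq0}\|Mu^\eps(t)\cdot n\|_{L^2(\Gamma)}\to0$.
  Moreover, $v_0\in\cH_g$, the system \eqref{E:Lim} has a unique weak solution
  \begin{equation*}
    v \in C([0,\infty);\cH_g)\cap L_{loc}^2([0,\infty);\cV_g)\cap H_{loc}^1([0,\infty);H^{-1}(\Gamma,T\Gamma))
  \end{equation*}
  with an associated pressure $q\in L_{loc}^2([0,\infty);L^2(\Gamma))$, and $M_\tau u^\eps\to v$ weakly in $L^2(0,T;H^1(\Gamma,T\Gamma))$ for every $T>0$.
\end{theorem}

\begin{theorem} \label{T:Strong}
  In the setting of Theorem \ref{T:Weak} put
  \begin{equation*}
    \kappa_\eps := \sum_{i=0,1}\Bigl|\frac{\gamma_\eps^i}{\eps}-\gamma^i\Bigr|, \quad \delta_\eps := \eps^{\alpha/2}+\kappa_\eps.
  \end{equation*}
  For every $T>0$ there is a constant $c_T$ independent of $\eps$ such that
  \begin{multline} \label{E:Rate}
    \|M_\tau u^\eps-v\|_{C([0,T];L^2(\Gamma))}+\|M_\tau u^\eps-v\|_{L^2(0,T;H^1(\Gamma))} \\
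    \leq c_T\bigl(\delta_\eps+\|M_\tau u_0^\eps-v_0\|_{L^2(\Gamma)}+\|M_\tau\mathbb{P}_\eps f^\eps-f\|_{L^2(0,T;H^{-1}(\Gamma,T\Gamma))}\bigr).
  \end{multline}
  In particular, if both limits in (b) are strong, then $M_\tau u^\eps\to v$ strongly in $C([0,T];L^2(\Gamma,T\Gamma))\cap L^2(0,T;H^1(\Gamma,T\Gamma))$.
\end{theorem}

\begin{remark}
  The further assumption $\gamma_\eps^i\leq c\eps$ of \cite{Miu3} follows from (c) for small $\eps$.
  The estimate \eqref{E:Rate} appears in \cite[Theorem 7.27]{Miu3} with $\eps^{\alpha/4}$ in place of $\eps^{\alpha/2}$.
  We do not reprove the full uniform $H^2$-estimate of \cite{Miu1}, nor the existence theorem of \cite{Miu2} for data with unbounded averages.
  Neither is needed for the theorems above.
\end{remark}

\section{Preliminaries} \label{S:Pre}
From now on the hypotheses of Theorem \ref{T:Weak} are in force and $\eps$ is small.
The letter $c$ and the symbol $O(\cdot)$ involve constants independent of $\eps$, of time, and of the functions being estimated.

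\subsection{Closed surface}
The Weingarten map $W:=-\nG n$ is symmetric and of class $C^3$, and $Wn=0$.
For a tangential field $\eta$, differentiating $\eta\cdot n=0$ gives
\begin{equation} \label{E:Gauss}
  \nG\eta = P(\nG\eta)P+(W\eta)\otimes n.
\end{equation}
Fix a closed tubular neighborhood $N$ of $\Gamma$ on which $x=y+rn(y)$ defines $C^4$ coordinates $(y,r)$ and $J:=\det(I_3-rW)>0$.
Fix also $\eps_*>0$ such that $\overline{\Omega}_\eps\subset N$ for $\eps\leq\eps_*$.
Functions on $\Gamma$ are regarded as functions on $N$ independent of $r$.
We have $dx=J\,dr\,d\mathcal{H}^2(y)$ and
\begin{equation} \label{E:GradDiv}
  \begin{gathered}
    \nabla\varphi = (I_3-rW)^{-1}\nG\varphi+(\partial_r\varphi)n, \\
    J\dv\bigl((I_3-rW)\xi+\beta n\bigr) = \dG(J\xi)+\partial_r(J\beta)
  \end{gathered}
\end{equation}
for scalar $\varphi(y,r)$, $\beta(y,r)$ and tangential $\xi(y,r)$, where $\nG$ and $\dG$ act at fixed $r$.
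The first formula is the chain rule, and the second follows from it by integration by parts.

\subsection{Curved thin domain}
We parametrize $\overline{\Omega}_\eps$ by $\Gamma\times[0,1]$ through
\begin{equation*}
  X(y,s) := y+\eps\bigl(g_0(y)+sg(y)\bigr)n(y), \quad \varphi^\sharp := \varphi\circ X.
\end{equation*}
Then $M\varphi=\int_0^1\varphi^\sharp\,ds$ and
\begin{equation} \label{E:CoV}
  \frac{1}{\eps}\int_{\Om}\varphi\,dx = \int_\Gamma gM(J\varphi), \quad J = 1+O(\eps) \text{ in } \Om.
\end{equation}
The area element of the parametrization $X(\cdot,i)$ of $\Gamma_\eps^i$ is also $1+O(\eps)$.
For scalar, vector, or matrix valued $\varphi$ we define functions on $\Gamma$ by
\begin{equation*}
  \av{\varphi} := \bigl(M|\varphi|^2\bigr)^{1/2}, \quad \av{\varphi}_1 := \av{\varphi}+\av{\nabla\varphi}.
\end{equation*}
By \eqref{E:CoV}, their $L^2(\Gamma)$-norms are equivalent to $\|\varphi\|$ and $\|\varphi\|_1$, uniformly in $\eps$.
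The chain rule gives
\begin{equation} \label{E:Chain}
  \partial_s\varphi^\sharp = \eps g(n\cdot\nabla\varphi)^\sharp, \quad \underline{D}_k\varphi^\sharp = (Z_k\cdot\nabla\varphi)^\sharp, \quad k=1,2,3,
\end{equation}
where $Z_k\circ X=\underline{D}_kX$.
Explicitly, with the standard basis $\{e_k\}$ of $\mathbb{R}^3$,
\begin{equation*}
  Z_k = (P-rW)e_k+\Bigl(\eps\underline{D}_kg_0+\frac{r-\eps g_0}{g}\underline{D}_kg\Bigr)n.
\end{equation*}
The fields $Z_k$ are tangent to $\Gamma_\eps$, bounded in $C^3(N)$ uniformly in $\eps$, and equal to $Pe_k+O(\eps)$ in $\Om$.

\subsection{Classical results} \label{SS:Facts}
Besides elementary functional analysis and the usual Sobolev and Rellich theorems, we use three facts.
\begin{itemize}
  \item[(F1)] On $\Gamma$, Ladyzhenskaya's inequality $\|\psi\|_{L^4}^2\leq c\|\psi\|_{L^2}\|\psi\|_{H^1}$ holds.
  For $\zeta\in L^2(\Gamma)$ of mean zero, the mean-zero solution $\psi_\zeta\in H^1(\Gamma)$ of $\dG(g\nG\psi)=\zeta$ satisfies $\|\psi_\zeta\|_{H^2}\leq c\|\zeta\|_{L^2}$.
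  Both follow by localization from the planar results in \cite{Te,GT}.
  \item[(F2)] Fix $\eps$.
  If $u\in\cW_\eps$, $F\in L^2(\Om)^3$, and $a_\eps(u,\varphi)=(F,\varphi)_\eps$ for all $\varphi\in\cW_\eps$, then $u\in H^2(\Om)^3$, $u$ satisfies the boundary conditions in \eqref{E:NS}, and $-\nu\Delta u+\nabla p=F$ for some $p\in H^1(\Om)$; see \cite{SS,Be}.
  We use only this qualitative statement.
  \item[(F3)] Let $\mathcal{X}\subset\mathcal{Y}\subset\mathcal{X}'$ be a Gelfand triple of Hilbert spaces with compact embeddings.
  Then $L^2(0,T;\mathcal{X})\cap H^1(0,T;\mathcal{X}')$ embeds continuously in $C([0,T];\mathcal{Y})$ and compactly in $L^2(0,T;\mathcal{Y})$.
  For $w$ in this space, $\frac{d}{dt}\|w\|_{\mathcal{Y}}^2$ is twice the pairing of $\partial_tw$ with $w$; see \cite[Chapter III]{Te}.
\end{itemize}

Let $\Pi$ be the $(\cdot,\cdot)_g$-orthogonal projection of $L^2(\Gamma,T\Gamma)$ onto $\cH_g$.
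For $\eta\in H^1(\Gamma,T\Gamma)$ we have $\eta-\Pi\eta=\nG\psi_\zeta$ with $\zeta=\dG(g\eta)$, so (F1) gives
\begin{equation} \label{E:Pi}
  \|\eta-\Pi\eta\|_{H^1(\Gamma)} \leq c\|\dG(g\eta)\|_{L^2(\Gamma)}.
\end{equation}
Thus $\Pi$ is bounded on $H^1(\Gamma,T\Gamma)$, and $\cV_g$ is dense in $\cH_g$.

\section{Average and extension operators} \label{S:Ext}

\subsection{Averages in the thin direction}

\begin{lemma} \label{L:Basic}
  For $\varphi\in H^1(\Om)$ we have, a.e.\ on $\Gamma$,
  \begin{equation} \label{E:Osc}
    \sup_s|\varphi^\sharp-M\varphi| \leq c\eps\av{\nabla\varphi}, \quad \nG M\varphi = PM(\nabla\varphi)+O(\eps\av{\nabla\varphi}).
  \end{equation}
  Moreover, $\|M\varphi\|_{H^1(\Gamma)}+\|\varphi\|_{L^2(\Gamma_\eps)}\leq c\|\varphi\|_1$ and
  \begin{equation} \label{E:Lady}
    \|\av{\varphi}\|_{L^4(\Gamma)}^2 \leq c\|\varphi\|\Bigl(\|\varphi\|+\sum_{k}\|Z_k\cdot\nabla\varphi\|\Bigr) \leq c\|\varphi\|\,\|\varphi\|_1.
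  \end{equation}
  The same holds for vector and matrix valued functions.
\end{lemma}

\begin{proof}
  Integrating the two identities \eqref{E:Chain} in $s$ gives \eqref{E:Osc}, which implies the bounds in $H^1(\Gamma)$ and $L^2(\Gamma_\eps)$.
  The function $\av{\varphi}$ is the $L^2(0,1)$-norm of $\varphi^\sharp(y,\cdot)$.
  Hence it lies in $H^1(\Gamma)$, with $|\underline{D}_k\av{\varphi}|\leq\av{Z_k\cdot\nabla\varphi}$, and \eqref{E:Lady} follows from (F1).
\end{proof}

\begin{lemma} \label{L:Ave}
  Let $u\in\cW_\eps$ and $v:=M_\tau u$.
  Then, a.e.\ on $\Gamma$,
  \begin{gather}
    \sup_s|u^\sharp-v| \leq c\eps\av{u}_1, \label{E:Av1} \\
    PM(D(u))P+QM(D(u))Q = E(v)+O(\eps\av{u}_1), \label{E:Av2} \\
    \dG(gv) = O(\eps\av{u}_1). \label{E:Av3}
  \end{gather}
\end{lemma}

\begin{proof}
  By \eqref{E:GradDiv}, the gradient of $r-\eps g_i$ is $n-\eps(I_3-rW)^{-1}\nG g_i$.
  So the condition $u\cdot n_\eps=0$ reads
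  \begin{equation} \label{E:BC}
    u\cdot n = \eps u\cdot\bigl(\nG g_i+O(\eps)\bigr) \quad\text{on } \Gamma_\eps^i.
  \end{equation}
  Together with \eqref{E:Osc} this gives $Mu\cdot n=O(\eps\av{u}_1)$, and \eqref{E:Av1} follows.

  Since $Mu=v+(Mu\cdot n)n$, we have $P(\nG Mu)P=P(\nG v)P-(Mu\cdot n)W$.
  Hence \eqref{E:Osc} yields $PM(\nabla u)P=P(\nG v)P+O(\eps\av{u}_1)$.
  For the normal-normal entry, \eqref{E:Chain}, \eqref{E:BC}, and \eqref{E:Av1} give
  \begin{equation*}
    n\cdot M(\nabla u)n = \frac{\bigl(u^\sharp(\cdot,1)-u^\sharp(\cdot,0)\bigr)\cdot n}{\eps g} = \frac{v\cdot\nG g}{g}+O(\eps\av{u}_1).
  \end{equation*}
  This proves \eqref{E:Av2}.
  Its trace is \eqref{E:Av3}, because $\dv u=0$ and $\operatorname{tr}E(v)=g^{-1}\dG(gv)$.
\end{proof}

\subsection{Solenoidal extension of surface vector fields}
For $\eps\in[0,\eps_*]$ define
\begin{equation*}
  m_\eps(y) := g(y)\int_0^1J\bigl(y,\eps g_0(y)+\eps sg(y)\bigr)\,ds, \quad
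  h_\eps(y,r) := \frac{1}{m_\eps(y)}\int_{\eps g_0(y)}^rJ(y,\rho)\,d\rho.
\end{equation*}
The ratio $h_\eps/\eps$ is the fraction of the volume of the normal fiber of $\Om$ that lies below height $r$.
In particular,
\begin{equation} \label{E:h}
  h_\eps = 0 \text{ on } \Gamma_\eps^0, \quad h_\eps = \eps \text{ on } \Gamma_\eps^1, \quad \partial_rh_\eps = \frac{J}{m_\eps} \geq c > 0.
\end{equation}
For a tangential field $\eta$ on $\Gamma$ we set
\begin{equation} \label{E:L}
  L_\eps\eta := B_\eps\eta, \quad B_\eps := \frac{g}{m_\eps}(P-rW)-\frac{g}{J}\,n\otimes\nG h_\eps.
\end{equation}
As functions of $(\eps,x)$ on the compact set $[0,\eps_*]\times N$, $h_\eps$ is of class $C^3$ and $B_\eps$ is of class $C^2$.
This is the source of all uniform bounds on them.

\begin{lemma} \label{L:Ext}
  If $\eta\in\cV_g$, then $L_\eps\eta\in\cW_\eps$, and in $\Om$ we have
  \begin{equation} \label{E:Ext}
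    L_\eps\eta = \eta+O(\eps|\eta|), \quad \nabla L_\eps\eta = G(\eta)+O\bigl(\eps(|\eta|+|\nG\eta|)\bigr).
  \end{equation}
  Here $G(\eta)$ is a matrix field on $\Gamma$ whose symmetric part is $E(\eta)$, and $PG(\eta)=\nG\eta$.
\end{lemma}

\begin{proof}
  By \eqref{E:GradDiv} and \eqref{E:h},
  \begin{align*}
    L_\eps\eta\cdot\nabla h_\eps &= \frac{g}{m_\eps}\,\eta\cdot\nG h_\eps-\frac{g}{J}(\eta\cdot\nG h_\eps)\,\partial_rh_\eps = 0, \\
    J\dv L_\eps\eta &= \dG\bigl((\partial_rh_\eps)g\eta\bigr)-\partial_r(g\eta\cdot\nG h_\eps) = (\partial_rh_\eps)\dG(g\eta) = 0.
  \end{align*}
  As $h_\eps$ is constant on each $\Gamma_\eps^i$, this shows $L_\eps\eta\in\cW_\eps$.

  Both $L_\eps\eta$ and $\nabla L_\eps\eta$ are linear in $(\eta(y),\nG\eta(y))$, with coefficients of class $C^1$ in $(\eps,x)$.
  Since $r=O(\eps)$ in $\Om$, we may evaluate these coefficients at $\eps=r=0$ with an error $O(\eps)$.
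  At $\eps=0$ we have $m_0=g$ and $h_0=r/g+O(r^2)$, so
  \begin{equation*}
    B_0 = P+r\Bigl(-W+\frac{1}{g}\,n\otimes\nG g\Bigr)+O(r^2).
  \end{equation*}
  This gives \eqref{E:Ext} with
  \begin{equation*}
    G(\eta) = \nG\eta-n\otimes(W\eta)+\frac{\eta\cdot\nG g}{g}\,Q.
  \end{equation*}
  Clearly $PG(\eta)=\nG\eta$.
  By \eqref{E:Gauss}, the terms containing $W$ add up to the skew matrix $(W\eta)\otimes n-n\otimes(W\eta)$, so the symmetric part of $G(\eta)$ is $E(\eta)$.
\end{proof}

\subsection{Comparison of the bulk and surface forms}
By \eqref{E:CoV}, the adjoint of $L_\eps$ is the weighted average $L_\eps^*u:=M(JB_\eps^Tu)$, which is tangential.
Put $S_\eps:=\Pi L_\eps^*$.
Then
\begin{equation} \label{E:Adj}
  (u,L_\eps\eta)_\eps = (L_\eps^*u,\eta)_g = (S_\eps u,\eta)_g, \quad u\in L^2(\Om)^3,\ \eta\in\cH_g.
\end{equation}
The matrix $(JB_\eps^T)^\sharp-P$ is of class $C^2$ in $(\eps,y,s)$ and vanishes at $\eps=0$.
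So it is $O(\eps)$, and so are its $y$-derivatives.
With \eqref{E:Chain} we obtain
\begin{equation} \label{E:Lstar}
  \|L_\eps^*u-M_\tau u\|_{L^2(\Gamma)} \leq c\eps\|u\|, \quad \|L_\eps^*u-M_\tau u\|_{H^1(\Gamma)} \leq c\eps\|u\|_1.
\end{equation}

\begin{lemma} \label{L:Comp}
  Let $u\in\cW_\eps$ and $w:=S_\eps u$.
  Then $w\in\cV_g$, and for all $\eta\in\cV_g$,
  \begin{align}
    \|w-M_\tau u\|_{H^1(\Gamma)} &\leq c\eps\|u\|_1, \label{E:C1} \\
    |a_\eps(u,L_\eps\eta)-a_g(w,\eta)| &\leq c(\eps+\kappa_\eps)\|u\|_1\|\eta\|_{H^1(\Gamma)}, \label{E:C2} \\
    \bigl|\bigl((u\cdot\nabla)u,L_\eps\eta\bigr)_\eps-b_g(w,w,\eta)\bigr| &\leq c\eps\|u\|_1^2\|\eta\|_{H^1(\Gamma)}. \label{E:C3}
  \end{align}
\end{lemma}

\begin{proof}
  Let $v:=M_\tau u$.
  Since $w-v=\Pi(L_\eps^*u-v)-(v-\Pi v)$, the estimate \eqref{E:C1} follows from \eqref{E:Lstar}, \eqref{E:Pi}, and \eqref{E:Av3}.
  We have $\|v\|_{H^1}+\|w\|_{H^1}\leq c\|u\|_1$, and the forms $a_g$ and $b_g$ are bounded on $H^1(\Gamma,T\Gamma)$.
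  Hence it suffices to prove \eqref{E:C2} and \eqref{E:C3} with $v$ in place of $w$.
  We use two facts: Lemma \ref{L:Ext} gives
  \begin{equation} \label{E:JD}
    JD(L_\eps\eta) = E(\eta)+O\bigl(\eps(|\eta|+|\nG\eta|)\bigr),
  \end{equation}
  and $E(\eta)=PE(\eta)P+QE(\eta)Q$.

  By \eqref{E:CoV}, \eqref{E:JD}, and \eqref{E:Av2}, up to errors $O(\eps\|u\|_1\|\eta\|_{H^1})$ the quantity $(D(u),D(L_\eps\eta))_\eps$ equals $\int_\Gamma gM(D(u)):E(\eta)$, and this equals $\int_\Gamma gE(v):E(\eta)$.
  By \eqref{E:Av1} and \eqref{E:Ext}, $\int_{\Gamma_\eps^i}u\cdot L_\eps\eta$ equals $\int_\Gamma v\cdot\eta$ up to the same error.
  This proves \eqref{E:C2}.

  Integration by parts, \eqref{E:JD}, and \eqref{E:Lady} give
  \begin{align*}
    \bigl((u\cdot\nabla)u,L_\eps\eta\bigr)_\eps &= -\bigl(u\otimes u,D(L_\eps\eta)\bigr)_\eps \\
    &= -\int_\Gamma gM(u\otimes u):E(\eta)+O\bigl(\eps\|u\|_1^2\|\eta\|_{H^1}\bigr).
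  \end{align*}
  Put $\tilde u:=u-v$.
  Since $v$ is tangential and $M\tilde u$ is normal, the mixed terms vanish against $E(\eta)$, and
  \begin{equation*}
    M(u\otimes u):E(\eta) = (v\otimes v):\nG\eta+M(\tilde u\otimes\tilde u):E(\eta).
  \end{equation*}
  Finally, by \eqref{E:Lady} and \eqref{E:Av1},
  \begin{equation*}
    \|M(\tilde u\otimes\tilde u)\|_{L^2(\Gamma)} \leq \|\av{\tilde u}\|_{L^4(\Gamma)}^2 \leq c\|\tilde u\|\,\|\tilde u\|_1 \leq c\eps\|u\|_1^2,
  \end{equation*}
  which proves \eqref{E:C3}.
\end{proof}

\section{Global existence of a strong solution} \label{S:Glob}

\subsection{Korn inequalities}

\begin{lemma} \label{L:Korn}
  For all $u\in\cW_\eps$ and $\eta\in\cV_g$,
  \begin{equation} \label{E:Korn}
    \|u\|_1^2 \leq c\bigl(a_\eps(u,u)+\|u\|^2\bigr), \quad \|\eta\|_{H^1(\Gamma)}^2 \leq c\bigl(a_g(\eta,\eta)+(\eta,\eta)_g\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
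  Write $h=h_\eps$, and first let $u\in C^2(\overline{\Omega}_\eps)^3$ be tangent to $\Gamma_\eps$.
  Differentiating $u\cdot\nabla h=0$ along $u$ on $\Gamma_\eps$ shows that the field
  \begin{equation*}
    (u\cdot\nabla)u-(\dv u)u+\bigl(u\cdot(\nabla^2h)u\bigr)\frac{\nabla h}{|\nabla h|^2}
  \end{equation*}
  is tangent to $\Gamma_\eps$.
  Its divergence therefore has integral zero.
  As $h$ is uniformly bounded in $C^3$ and $|\nabla h|\geq c$, we obtain
  \begin{equation*}
    \bigl|\bigl(\nabla u,(\nabla u)^T\bigr)_\eps-\|\dv u\|^2\bigr| \leq c\|u\|\,\|u\|_1.
  \end{equation*}
  This extends to all $H^1$ fields tangent to $\Gamma_\eps$ by density.
  Indeed, with $\omega:=\nabla h/|\nabla h|$ we have $u=(I_3-\omega\otimes\omega)u+(u\cdot\omega)\omega$, and we approximate $u$ by smooth fields in the first term and $u\cdot\omega\in H_0^1(\Om)$ by test functions in the second.
  Since $\|\nabla u\|^2=2\|D(u)\|^2-(\nabla u,(\nabla u)^T)_\eps$, the first inequality follows.
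  For the second, take $u=L_\eps\eta$ and let $\eps\to0$, using Lemma \ref{L:Ext} and $|G(\eta)|\geq|\nG\eta|$.
\end{proof}

\begin{lemma} \label{L:Coer}
  For all sufficiently small $\eps$ and all $u\in\cV_\eps$ we have $\|u\|_1^2\leq c\,a_\eps(u,u)$.
\end{lemma}

\begin{proof}
  If not, then by \eqref{E:Korn} there are $\eps_j\to0$ and $u_j\in\cV_{\eps_j}$ with $\|u_j\|=1$, $\|u_j\|_1\leq c$, and $a_{\eps_j}(u_j,u_j)\to0$.
  Along a subsequence, $w_j:=S_{\eps_j}u_j$ converges to some $w$ weakly in $\cV_g$ and strongly in $L^2(\Gamma)$.
  By \eqref{E:Av1} and \eqref{E:C1} we have $\|u_j-w\|\to0$, so $(w,w)_g=1$.
  By \eqref{E:C2} and the Cauchy--Schwarz inequality for $a_{\eps_j}$,
  \begin{equation*}
    a_g(w,w) = \lim_ja_g(w_j,w) = \lim_ja_{\eps_j}(u_j,L_{\eps_j}w) = 0.
  \end{equation*}
  Thus $w\in\mathcal{K}_g$ and $(\gamma^0+\gamma^1)w=0$.
  In cases (A1) and (A2) this forces $w=0$, a contradiction.
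  In case (A3) we have $w=\varrho|_\Gamma$ with $\varrho\in\cR_g$, and $0=(u_j,\varrho)_{\eps_j}\to(w,w)_g=1$, again a contradiction.
\end{proof}

Hence $A_\eps$ is positive and self-adjoint with compact inverse, and $\|u\|_1\leq c\|A_\eps u\|$ on $D(A_\eps)$.

In case (A3), each $\varrho\in\cR_g=\cR_0\cap\cR_1$ generates rigid motions that preserve $\Gamma$, $g_0$, and $g_1$, and therefore $\Om$.
So $\varrho\in\cW_\eps$, and $\cW_\eps=\cV_\eps\oplus\cR_g$.
Since $D(\varrho)=0$ and there is no friction,
\begin{equation} \label{E:Rigid}
  a_\eps(u,\varrho) = \bigl((u\cdot\nabla)u,\varrho\bigr)_\eps = 0, \quad u\in\cW_\eps,\ \varrho\in\cR_g.
\end{equation}
Consequently, in all three cases,
\begin{equation} \label{E:AW}
  a_\eps(u,\varphi) = (A_\eps u,\varphi)_\eps, \quad u\in D(A_\eps),\ \varphi\in\cW_\eps,
\end{equation}
and $D(A_\eps)\subset H^2(\Om)^3$ by (F2).

\subsection{Tangential regularity and the convection term}

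\begin{lemma} \label{L:Tan}
  For $u\in D(A_\eps)$ and $k=1,2,3$ we have $\|(Z_k\cdot\nabla)\nabla u\|\leq c\|A_\eps u\|$.
\end{lemma}

\begin{proof}
  Let $\Phi_t$, $|t|\leq1$, be the flow of $Z_k$.
  It maps $\overline{\Omega}_\eps$ and each $\Gamma_\eps^i$ onto itself.
  Since $Z_k$ is uniformly bounded in $C^2$, the variational equations for $\nabla\Phi_t$ and $\nabla^2\Phi_t$ give
  \begin{equation*}
    |\nabla\Phi_t-I_3|+|\nabla^2\Phi_t| \leq c|t| \quad\text{on } \overline{\Omega}_\eps.
  \end{equation*}
  Consider the Piola transform
  \begin{equation*}
    T_t\varphi := (\det\nabla\Phi_t)(\nabla\Phi_t)^{-T}(\varphi\circ\Phi_t).
  \end{equation*}
  A change of variables gives $(T_t\varphi,\nabla(\chi\circ\Phi_t))_\eps=(\varphi,\nabla\chi)_\eps$ for $\chi\in H^1(\Om)$.
  Therefore $T_t$ maps $\cW_\eps$ into itself.
  Moreover,
  \begin{equation} \label{E:Piola}
    \begin{aligned}
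      |T_t\varphi-\varphi\circ\Phi_t| &\leq c|t|\,|\varphi|\circ\Phi_t, \\
      |\nabla T_t\varphi-(\nabla\varphi)\circ\Phi_t| &\leq c|t|\,(|\varphi|+|\nabla\varphi|)\circ\Phi_t.
    \end{aligned}
  \end{equation}
  The Jacobians of $\Phi_t$ on $\Om$ and on $\Gamma_\eps$ are $1+O(|t|)$.
  We change variables, use the trace bound of Lemma \ref{L:Basic} for the friction term, and write $\varphi\circ\Phi_t-\varphi=\int_0^t((Z_k\cdot\nabla)\varphi)\circ\Phi_\sigma\,d\sigma$.
  This yields, for all $\varphi\in\cW_\eps$,
  \begin{equation*}
    |a_\eps(T_tu,\varphi)-a_\eps(u,T_{-t}\varphi)| \leq c|t|\,\|u\|_1\|\varphi\|_1, \quad \|T_t\varphi-\varphi\| \leq c|t|\,\|\varphi\|_1.
  \end{equation*}
  Now take $\varphi:=T_tu-u\in\cW_\eps$.
  By \eqref{E:AW} and $\|u\|_1\leq c\|A_\eps u\|$,
  \begin{equation*}
    a_\eps(\varphi,\varphi) \leq (A_\eps u,T_{-t}\varphi-\varphi)_\eps+c|t|\,\|u\|_1\|\varphi\|_1 \leq c|t|\,\|A_\eps u\|\,\|\varphi\|_1.
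  \end{equation*}
  The same bound holds for $\|\varphi\|^2$, because $\|\varphi\|\leq c|t|\,\|u\|_1$.
  So \eqref{E:Korn} gives $\|\varphi\|_1\leq c|t|\,\|A_\eps u\|$.
  By \eqref{E:Piola} we conclude that $\|(\nabla u)\circ\Phi_t-\nabla u\|\leq c|t|\,\|A_\eps u\|$.
  Divide by $|t|$ and let $t\to0$.
\end{proof}

\begin{lemma} \label{L:Conv}
  For $u\in D(A_\eps)$,
  \begin{equation} \label{E:Conv}
    \|(u\cdot\nabla)u\| \leq c\|u\|^{1/2}\|u\|_1\|A_\eps u\|^{1/2}+c\eps\|u\|_1\|A_\eps u\|.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{E:Osc}, $\sup_s|u^\sharp|\leq\av{u}+c\eps\av{\nabla u}$.
  Hence
  \begin{equation*}
    \|(u\cdot\nabla)u\| \leq c\bigl(\|\av{u}\|_{L^4(\Gamma)}+\eps\|\av{\nabla u}\|_{L^4(\Gamma)}\bigr)\|\av{\nabla u}\|_{L^4(\Gamma)}.
  \end{equation*}
  By \eqref{E:Lady}, $\|\av{u}\|_{L^4}^2\leq c\|u\|\,\|u\|_1$.
  By \eqref{E:Lady} applied to $\nabla u$ and Lemma \ref{L:Tan}, $\|\av{\nabla u}\|_{L^4}^2\leq c\|u\|_1\|A_\eps u\|$.
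\end{proof}

\subsection{Construction of the solution}
Put $F^\eps:=\mathbb{P}_\eps f^\eps$.
In the normalized norms, condition (a) reads
\begin{equation} \label{E:Data1}
  \|u_0^\eps\|_1+\|F^\eps(t)\| \leq c\eps^{\alpha/2-1} \quad\text{for a.a. } t.
\end{equation}
By (b) and the uniform boundedness principle, $M_\tau u_0^\eps$ is bounded in $L^2(\Gamma)$ and $M_\tau F^\eps$ is bounded in $L^\infty(0,\infty;H^{-1}(\Gamma,T\Gamma))$ for small $\eps$.
By \eqref{E:CoV} and \eqref{E:Av1} we have $\|u_0^\eps\|\leq c\|M_\tau u_0^\eps\|_{L^2}+c\eps\|u_0^\eps\|_1$ and
\begin{equation*}
  (F^\eps,\varphi)_\eps = [M_\tau F^\eps,gM_\tau\varphi]+O\bigl(\eps\|F^\eps\|\,\|\varphi\|_1\bigr), \quad \varphi\in\cW_\eps.
\end{equation*}
Therefore
\begin{equation} \label{E:Data2}
  \|u_0^\eps\| \leq c, \quad |(F^\eps(t),\varphi)_\eps| \leq c\|\varphi\|_1 \quad\text{for } \varphi\in\cW_\eps \text{ and a.a. } t.
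\end{equation}

\begin{lemma} \label{L:Glob}
  For all sufficiently small $\eps$, the system \eqref{E:NS} has a solution $u^\eps$ in the class \eqref{E:Class}.
  For a.a.\ $t$ it satisfies
  \begin{equation} \label{E:Bulk}
    (\partial_tu^\eps,\varphi)_\eps+a_\eps(u^\eps,\varphi)+\bigl((u^\eps\cdot\nabla)u^\eps,\varphi\bigr)_\eps = (F^\eps,\varphi)_\eps, \quad \varphi\in\cW_\eps,
  \end{equation}
  and for all $t\geq0$,
  \begin{equation} \label{E:Bounds}
    \int_t^{t+1}\|u^\eps\|_1^2 \leq c, \quad \eps\|u^\eps(t)\|_1 \leq c\eps^{\alpha/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $u=u_m$ be the Galerkin approximation in the span of the first $m$ eigenfunctions of $A_\eps$, with initial value the orthogonal projection of $u_0^\eps$.
  All constants below are independent of $m$.
  Put $Y:=a_\eps(u,u)$, which is equivalent to $\|u\|_1^2$ by Lemma \ref{L:Coer}.
  Testing with $u$ and using \eqref{E:Data2} gives $\frac{d}{dt}\|u\|^2+Y\leq c$.
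  Since $\|u\|^2\leq cY$, the approximation is global and
  \begin{equation} \label{E:En}
    \|u(t)\| \leq c, \quad \int_t^{t+1}Y \leq c, \quad t\geq0.
  \end{equation}
  Testing with $A_\eps u$ and using \eqref{E:Conv} and \eqref{E:En}, we get
  \begin{equation*}
    \tfrac12Y'+\|A_\eps u\|^2 \leq \|F^\eps\|\,\|A_\eps u\|+cY^{1/2}\|A_\eps u\|^{3/2}+c_0\eps Y^{1/2}\|A_\eps u\|^2
  \end{equation*}
  with a fixed constant $c_0$.
  Let $[0,t_*)$ be the maximal interval on which $c_0\eps Y^{1/2}<1/2$.
  It is nonempty for small $\eps$, because $Y(0)\leq c\eps^{\alpha-2}$ by \eqref{E:Data1}.
  On this interval, Young's inequality and \eqref{E:Data1} give
  \begin{equation} \label{E:H1}
    Y'+\tfrac12\|A_\eps u\|^2 \leq c\eps^{\alpha-2}+cY^2.
  \end{equation}
  For $t<t_*$ choose $t_0\geq0$ in $[t-1,t]$ with $Y(t_0)\leq c\eps^{\alpha-2}$.
  We can take $t_0=0$ if $t\leq1$, and otherwise such a $t_0$ exists by \eqref{E:En}.
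  Gronwall's inequality and \eqref{E:En} yield
  \begin{equation*}
    Y(t) \leq \bigl(Y(t_0)+c\eps^{\alpha-2}\bigr)\exp\Bigl(c\int_{t_0}^tY\Bigr) \leq c_1\eps^{\alpha-2},
  \end{equation*}
  with $c_1$ independent of $\eps$, $m$, and $t_*$.
  If $\eps$ is so small that $c_0c_1^{1/2}\eps^{\alpha/2}\leq1/4$, then $t_*=\infty$ by continuity.
  Thus $u_m$ satisfies \eqref{E:Bounds}.

  Now fix $\eps$.
  By \eqref{E:H1}, \eqref{E:Conv}, and the Galerkin equation, $u_m$ is bounded in $L^2(0,T;D(A_\eps))\cap H^1(0,T;\cH_\eps)$ for every $T$.
  Apply (F3) to the triple $D(A_\eps)\subset\cV_\eps\subset\cH_\eps$.
  A diagonal subsequence converges weakly in these spaces, and strongly in $L^2(0,T;\cV_\eps)$, to some $u^\eps$ in the class \eqref{E:Class}.
  The strong convergence allows us to pass to the limit in the convection term.
  So $u^\eps$ satisfies $u^\eps(0)=u_0^\eps$, \eqref{E:Bounds}, and \eqref{E:Bulk} for $\varphi\in\cV_\eps$.

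  In case (A3), every term of \eqref{E:Bulk} vanishes for $\varphi\in\cR_g$, by \eqref{E:Rigid} and $\partial_tu^\eps,F^\eps\in\cH_\eps$.
  Hence \eqref{E:Bulk} holds on all of $\cW_\eps$.
  Finally, $(F^\eps,\varphi)_\eps=(f^\eps,\varphi)_\eps$ for $\varphi\in\cW_\eps$, where in case (A3) we use $f^\eps\in\cR_g^\perp$.
  So (F2) shows that $u^\eps$ solves \eqref{E:NS} with some pressure.
\end{proof}

\section{Singular limit problem} \label{S:Lim}

\subsection{The limit equations}
This subsection is the usual two-dimensional theory (cf.\ \cite[Chapter III]{Te}), and we include the proof for completeness.
We use the triple $\cV_g\subset\cH_g\subset\cV_g'$ whose pairing $[\cdot,\cdot]_g$ extends $(\cdot,\cdot)_g$.
Fix $T>0$.
Given $w_0\in\cH_g$ and $\ell\in L^2(0,T;\cV_g')$, we call $w\in L^2(0,T;\cV_g)\cap H^1(0,T;\cV_g')$ a \emph{solution with data $(w_0,\ell)$} if $w(0)=w_0$ and, for a.a.\ $t$,
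\begin{equation} \label{E:Abs}
  [\partial_tw,\eta]_g+a_g(w,\eta)+b_g(w,w,\eta) = [\ell,\eta]_g, \quad \eta\in\cV_g.
\end{equation}

\begin{lemma} \label{L:2D}
  \begin{itemize}
    \item[(i)] On bounded sets of data in $\cH_g\times L^2(0,T;\cV_g')$, solutions depend Lipschitz continuously on the data in the norm of $C([0,T];\cH_g)\cap L^2(0,T;\cV_g)$.
    In particular, they are unique.
    \item[(ii)] Let $w_j$ be solutions whose data converge weakly to $(w_0,\ell)$.
    Then there is a solution $w$ with data $(w_0,\ell)$, and $w_j\to w$ weakly in $L^2(0,T;\cV_g)$.
    \item[(iii)] Let $f\in L^2(0,T;H^{-1}(\Gamma,T\Gamma))$ and $[\ell,\eta]_g:=[f,g\eta]$.
    Then the solutions with data $(v_0,\ell)$ are exactly the weak solutions to \eqref{E:Lim} on $[0,T)$.
    They belong to $H^1(0,T;H^{-1}(\Gamma,T\Gamma))$ and have an associated pressure in $L^2(0,T;L^2(\Gamma))$.
  \end{itemize}
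\end{lemma}

\begin{proof}
  For $w\in\cV_g$ the form $b_g(w,\cdot,\cdot)$ is antisymmetric, because $\dG(gw)=0$.
  By (F1),
  \begin{equation} \label{E:bg}
    |b_g(w,w,\eta)| \leq c\|w\|_{L^2}\|w\|_{H^1}\|\eta\|_{H^1}.
  \end{equation}

  (i) The difference $z=w_1-w_2$ of two solutions satisfies
  \begin{equation*}
    \frac12\frac{d}{dt}(z,z)_g+a_g(z,z) = b_g(z,z,w_2)+[\ell_1-\ell_2,z]_g.
  \end{equation*}
  By \eqref{E:Korn}, \eqref{E:bg}, and Young's inequality,
  \begin{equation*}
    \frac{d}{dt}(z,z)_g+c^{-1}\|z\|_{H^1}^2 \leq c\bigl(1+\|w_2\|_{H^1}^2\bigr)(z,z)_g+c\|\ell_1-\ell_2\|_{\cV_g'}^2.
  \end{equation*}
  Gronwall's inequality with $w_2=0$, $\ell_2=0$ bounds every solution in terms of its data.
  A second application gives the Lipschitz estimate.

  (ii) By (i), \eqref{E:Abs}, and \eqref{E:bg}, the sequence $w_j$ is bounded in $L^2(0,T;\cV_g)\cap H^1(0,T;\cV_g')$.
  By (F3), a subsequence converges weakly in this space, and strongly in $L^2(0,T;\cH_g)$, to some $w$ with $w(0)=w_0$.
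  By (F1) the convergence is also strong in $L^2(0,T;L^4(\Gamma))$.
  So we can pass to the limit in \eqref{E:Abs} with test functions $\chi(t)\eta$, $\chi\in C_c^\infty(0,T)$.
  By uniqueness, the whole sequence converges.

  (iii) If $v$ is a weak solution, then \eqref{E:WF} and \eqref{E:bg} give $\partial_tv\in L^2(0,T;\cV_g')$ and \eqref{E:Abs}.
  Conversely, let $v$ satisfy \eqref{E:Abs}.
  For $\varphi\in H^1(\Gamma,T\Gamma)$ we have $[v,\varphi]=(v,\Pi(\varphi/g))_g$, and $\Pi$ is bounded on $H^1$.
  Hence $\partial_tv\in L^2(0,T;H^{-1}(\Gamma,T\Gamma))$, and the choice $\varphi=g\eta$ gives \eqref{E:WF}.

  For the pressure, let $\Lambda(\eta)$ be the left-hand side of \eqref{E:WF} minus the right-hand side, for $\eta\in H^1(\Gamma,T\Gamma)$.
  Then $\Lambda\in L^2(0,T;H^{-1}(\Gamma,T\Gamma))$, and $\Lambda$ vanishes on $\cV_g$.
  By (F1), the map $\zeta\mapsto\Lambda(\nG\psi_\zeta)$ is a bounded functional on the mean-zero functions in $L^2(\Gamma)$.
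  Its Riesz representative $q$ lies in $L^2(0,T;L^2(\Gamma))$.
  Since $\eta=\Pi\eta+\nG\psi_\zeta$ with $\zeta=\dG(g\eta)$, we get $\Lambda(\eta)=\int_\Gamma q\dG(g\eta)$, as required.
\end{proof}

\subsection{Convergence of the average and the error estimate}

\begin{proof}[Proof of Theorems \ref{T:Weak} and \ref{T:Strong}]
  Let $u^\eps$ be the solution from Lemma \ref{L:Glob}, and put
  \begin{equation*}
    w^\eps := S_\eps u^\eps \in C([0,\infty);\cV_g)\cap H_{loc}^1([0,\infty);\cH_g).
  \end{equation*}
  By \eqref{E:Av1}, \eqref{E:C1}, and \eqref{E:Bounds},
  \begin{equation} \label{E:Close}
    \sup_{t\geq0}\Bigl(\|Mu^\eps(t)\cdot n\|_{L^2(\Gamma)}+\|w^\eps(t)-M_\tau u^\eps(t)\|_{H^1(\Gamma)}\Bigr) \leq c\eps^{\alpha/2}.
  \end{equation}
  This proves the assertion about the normal component.
  Together with (b), it also shows that $w^\eps(0)\to v_0$ weakly in $L^2(\Gamma,T\Gamma)$, so $v_0\in\cH_g$.

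  For $\eta\in\cV_g$ we take $\varphi=L_\eps\eta$ in \eqref{E:Bulk}, which is allowed by Lemma \ref{L:Ext}.
  By \eqref{E:Adj}, the first term is exactly $(\partial_tw^\eps,\eta)_g$.
  We apply \eqref{E:C2} and \eqref{E:C3} to the next two terms, and \eqref{E:Adj} and \eqref{E:Lstar} to the force.
  The result is
  \begin{equation*}
    (\partial_tw^\eps,\eta)_g+a_g(w^\eps,\eta)+b_g(w^\eps,w^\eps,\eta) = [M_\tau F^\eps,g\eta]+[R^\eps,\eta]_g,
  \end{equation*}
  where, by \eqref{E:Data1} and \eqref{E:Bounds},
  \begin{equation*}
    \|R^\eps\|_{\cV_g'} \leq c\bigl((\eps+\kappa_\eps)\|u^\eps\|_1+\eps\|u^\eps\|_1^2+\eps\|F^\eps\|\bigr) \leq c\delta_\eps\bigl(1+\|u^\eps\|_1\bigr).
  \end{equation*}
  Using \eqref{E:Bounds} once more, we obtain
  \begin{equation} \label{E:Res}
    \|R^\eps\|_{L^2(0,T;\cV_g')} \leq c(1+T)^{1/2}\delta_\eps \to 0.
  \end{equation}

  Thus $w^\eps$ is a solution of \eqref{E:Abs} whose data converge weakly, by (b) and \eqref{E:Res}, to $v_0$ and the functional $\eta\mapsto[f,g\eta]$.
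  Apply Lemma \ref{L:2D} along an arbitrary sequence $\eps_j\to0$.
  It shows that \eqref{E:Lim} has a unique weak solution $v$ on $[0,T)$, with the stated regularity and pressure, and that $w^\eps\to v$ weakly in $L^2(0,T;\cV_g)$.
  By uniqueness, these solutions define a single $v$ on $[0,\infty)$.
  In view of \eqref{E:Close}, Theorem \ref{T:Weak} follows.

  Finally, Lemma \ref{L:2D}\,(i) applied to $w^\eps$ and $v$, combined with \eqref{E:Close} and \eqref{E:Res}, gives \eqref{E:Rate}.
  This proves Theorem \ref{T:Strong}.
\end{proof}

\end{document}
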